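\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\alph{enumi}}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\length}{\ell}
\newcommand{\eh}{\operatorname{e}}
\newcommand{\ehk}{\operatorname{e}_{\mathrm{HK}}}
\newcommand{\hght}{\operatorname{ht}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\red}[1]{#1_{\mathrm{red}}}

\begin{document}

\title{A short proof of the asymptotic Lech inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short, elementary proofs of the two main theorems of Huneke, Ma, Quy, and Smirnov on Lech's inequality for ideals of large colength. Both rest on one estimate in a Noetherian local ring $(R,\m)$ of dimension $d\geq 1$: if a finitely generated module $M$ is locally generated by $r$ elements on the punctured spectrum, then $\length(M/IM)\leq r\length(R/I)+O(\length(R/I)^{1-1/d})$ for all $\m$-primary ideals $I$.

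The argument also gives an error term of optimal order. If $R$ is a complete equidimensional isolated singularity of characteristic $p>0$ with perfect residue field, then $\ehk(I)^{1/d}-\length(R/I)^{1/d}$ is bounded independently of $I$.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and preliminaries}

Throughout, $(R,\m)$ is a Noetherian local ring of dimension $d\geq 1$ with residue field $K$. In 1960, Lech \cite{Lech} bounded the multiplicity of an ideal by a fixed multiple of its colength.

\begin{theorem}[Lech's inequality]
Every $\m$-primary ideal $I$ satisfies
\[
\eh(I)\leq d!\eh(R)\length(R/I).
\]
\end{theorem}

Mumford \cite{Mumford} studied the best constant that can stand in place of $\eh(R)$. Huneke, Ma, Quy, and Smirnov \cite{HMQS} asked the same question for ideals of large colength, which leads to the invariant
\[
c_\infty(R)=\lim_{N\to\infty}\ \sup_{\substack{\sqrt I=\m\\ \length(R/I)>N}}\frac{\eh(I)}{d!\length(R/I)}.
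\]
The powers of $\m$ show that $c_\infty(R)\geq 1$, and Lech's inequality gives $c_\infty(R)\leq\eh(R)$. We give a simple proof of the following description of the two extremes. An \emph{isolated singularity} is a local ring whose localizations at all nonmaximal primes are regular.

\begin{theoremA}[Corollaries~\ref{cor.isolated} and \ref{cor.strict}]\leavevmode
\begin{enumerate}
\item[(1)] If $R$ has characteristic $p>0$, $K$ is perfect, and $\widehat R$ is an isolated singularity, then $c_\infty(R)=1$.
\item[(2)] In any characteristic, $c_\infty(R)<\eh(R)$ if and only if $\eh(\red{\widehat R})>1$.
\end{enumerate}
\end{theoremA}

This is \cite[Theorem A]{HMQS}, except that part (2) is proved there in equal characteristic. The general case of (2) is due to Ma and Smirnov \cite{MS}. As in \cite{HMQS}, part (1) comes from a statement about Hilbert--Kunz multiplicity.

\begin{theoremB}
Suppose that $R$ has characteristic $p>0$, $K$ is perfect, and $\widehat R$ is an isolated singularity. There is a constant $C$ such that all $\m$-primary ideals $I$ satisfy
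\[
\ehk(I)^{1/d}-\length(R/I)^{1/d}\leq C.
\]
If $\widehat R$ is also equidimensional, then $C$ can be chosen so that
\[
\bigl|\ehk(I)^{1/d}-\length(R/I)^{1/d}\bigr|\leq C.
\]
\end{theoremB}

Dividing the last inequality by $\length(R/I)^{1/d}$ shows that, for each $\varepsilon>0$, the ratio $\ehk(I)/\length(R/I)$ lies between $1-\varepsilon$ and $1+\varepsilon$ once $\length(R/I)$ is large enough. This is \cite[Theorem B]{HMQS}. The rate of convergence appears to be new, and it is optimal by Example~\ref{ex.sharp}.

Let us compare with the earlier proofs. The proof of \cite[Theorem B]{HMQS} first bounds socles by a reduction to monomial ideals. It then combines a generic Jacobian minor, the Lipman--Sathaye theorem, Rees valuations, and a uniform colength estimate from \cite{KMQSY}. Chen and Liu \cite{CL} have recently removed the assumptions on the characteristic and on $K$ from Theorem~A(1), using ultraproducts and the Flenner--Trivedi Bertini theorem; we do not reprove that extension. For Theorem~A(2), the proof in \cite{HMQS} needs Flenner's Bertini theorem, an inequality of Hanes \cite{Hanes}, Artin approximation, and reduction modulo $p$. Of the two proofs in \cite{MS}, one passes to associated graded rings in order to use the same consequence of Hanes's inequality, and the other adapts Hanes's argument to $\m$-full ideals.

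None of these tools is needed here. In Section~\ref{sec.length} we bound $\length(M/IM)$ for a fixed module $M$. Instead of seeking one element that is almost a nonzerodivisor on $R/I$, we cut $R/I$ into $d$ pieces and use a different parameter on each piece. Theorem~B follows in Section~\ref{sec.B} by taking $M=F_*R$ and summing a geometric series. In Section~\ref{sec.A} we keep the induction by hyperplane sections from \cite{HMQS,MS}, but its hard case, dimension two, is settled by applying the usual inductive inequality to $I^2$ instead of $I$.

\subsection{Multiplicities and standard facts}
For an $\m$-primary ideal $I$, the Hilbert--Samuel multiplicity and, in characteristic $p>0$, the Hilbert--Kunz multiplicity \cite{Monsky} are
\[
\eh(I)=\lim_{n\to\infty}\frac{d!\length(R/I^n)}{n^d},
\qquad
\ehk(I)=\lim_{s\to\infty}\frac{\length(R/I^{[p^s]})}{p^{sd}}.
\]
The inclusions $I^{[p^s]}\subseteq I^{p^s}$ give $\eh(I)\leq d!\ehk(I)$. We write $\eh(R)=\eh(\m)$ for the multiplicity of the ring, $\eh(I,M)$ for the multiplicity on a module, and $\mu(M)$ for the minimal number of generators. Colengths and multiplicities are unchanged by a flat local extension whose closed fiber is a field. In particular, $c_\infty(R)=c_\infty(\widehat R)$. Besides Cohen's structure theorem, we use the following classical facts.

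\begin{itemize}
\item The associativity formula: $\eh(I,M)=\sum_P\length(M_P)\eh(I,R/P)$, where $P$ runs over the primes with $\dim R/P=d$ \cite[Theorem 11.2.4]{HS}.
\item Let $d\geq2$ and $z\in\m\setminus\m^2$. If the initial form of $z$ lies in no associated prime of $\gr_\m(R)$ other than the irrelevant ideal, then $z$ is superficial, so $\dim R/zR=d-1$ and $\eh(R/zR)=\eh(R)$ \cite[Section 8.5 and Proposition 11.1.9]{HS}.
\item Algebras essentially of finite type over an excellent ring are excellent, complete local rings are excellent, and an excellent domain has module-finite normalization \cite[Chapter 13]{Matsumura}.
\item The Frobenius map of a regular local ring of characteristic $p>0$ is flat \cite{Kunz}.
\end{itemize}

\section{Comparison between module length and colength}\label{sec.length}

This section contains the main estimate. It holds in every characteristic.

\begin{theorem}\label{thm.length}
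Let $M$ be a finitely generated $R$-module such that $M_P$ can be generated by $r$ elements for every prime $P\neq\m$. There is a constant $C$ such that all $\m$-primary ideals $I$ satisfy
\[
\length(M/IM)\leq r\length(R/I)+C\length(R/I)^{1-1/d}.
\]
\end{theorem}

\begin{proof}
We first choose a system of parameters $x_1,\dots,x_d$ and submodules $M_i\subseteq M$, each generated by $r$ elements, with $x_iM\subseteq M_i$. Suppose that $i\leq d$ and $x_1,\dots,x_{i-1}$ have been chosen. The minimal primes of $(x_1,\dots,x_{i-1})$ differ from $\m$. By the Chinese remainder theorem and Nakayama's lemma in the semilocalization at these primes, there are $r$ elements of $M$ that generate $M$ locally at each of them. Let $M_i$ be their span, and use prime avoidance to pick $x_i\in\m\cap\Ann(M/M_i)$ outside these primes.

Put $\mu=\mu(M)$. For a module $L$ of finite length, set
\[
\Delta(L)=\length(M\otimes L)-r\length(L).
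\]
By right exactness of the tensor product, $\Delta(L)\leq\Delta(L')+\Delta(L/L')$ for every submodule $L'\subseteq L$. Since $M_i$ is a quotient of $R^r$ and $M/M_i$ is a quotient of $(R/x_iR)^\mu$, right exactness also gives
\begin{equation}\label{eq.one}
\Delta(L)\leq\mu\,\length(L/x_iL).
\end{equation}
Multiplication by $x_i$ maps $x_i^jL/x_i^{j+1}L$ onto $x_i^{j+1}L/x_i^{j+2}L$. The lengths of these modules are therefore nonincreasing in $j$, so $\length(x_i^nL/x_i^{n+1}L)\leq\length(L)/(n+1)$. Applying \eqref{eq.one} to $x_i^nL$, we get
\begin{equation}\label{eq.cut}
\Delta(L)\leq\Delta(x_i^nL)+\Delta(L/x_i^nL)\leq\frac{\mu\,\length(L)}{n+1}+\Delta(L/x_i^nL).
\end{equation}

Now use \eqref{eq.cut} with $L=R/(I,x_1^n,\dots,x_{i-1}^n)$ for $i=1,\dots,d-1$, and bound the remaining term by \eqref{eq.one} with $i=d$. For every $n\geq1$ this yields
\begin{align*}
\Delta(R/I)&\leq\frac{(d-1)\mu\,\length(R/I)}{n+1}+\mu\,\length\bigl(R/(x_1^n,\dots,x_{d-1}^n,x_d)\bigr)\\
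&\leq\frac{(d-1)\mu\,\length(R/I)}{n+1}+\mu\, n^{d-1}\length\bigl(R/(x_1,\dots,x_d)\bigr).
\end{align*}
Taking $n=\lfloor\length(R/I)^{1/d}\rfloor$ proves the theorem.
\end{proof}

\begin{corollary}\label{cor.free}
If moreover $M_P$ is free of rank $r$ for every prime $P\neq\m$, then $C$ can be chosen so that
\[
\bigl|\length(M/IM)-r\length(R/I)\bigr|\leq C\length(R/I)^{1-1/d}.
\]
\end{corollary}

\begin{proof}
Take an exact sequence $0\to N\to R^g\to M\to0$. Then $\length(M/IM)\geq g\length(R/I)-\length(N/IN)$, and $N_P$ is free of rank $g-r$ for $P\neq\m$. So the lower bound follows from Theorem~\ref{thm.length} applied to $N$.
\end{proof}

\begin{remark}
We have $\mu(I)=\length(\m/I\m)-\length(R/I)+1$, so the case $M=\m$, $r=1$ of Theorem~\ref{thm.length} says that $\mu(I)=O(\length(R/I)^{1-1/d})$. For Cohen--Macaulay rings, a bound of this order goes back to Boraty\'nski, Eisenbud, and Rees \cite{BER}. The weaker statement $\mu(I)=o(\length(R/I))$ underlies the socle estimates of \cite[Section 3]{HMQS}.
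\end{remark}

\section{Proof of Theorem B}\label{sec.B}

We apply the previous section to a single Frobenius pushforward. The passage to the limit is a telescoping argument of the kind used by Monsky \cite{Monsky}.

\begin{proof}[Proof of Theorem B]
We may assume that $R$ is complete. Let $M=F_*R$ be $R$ viewed as a module over itself through Frobenius. As $K$ is perfect, $M$ is finitely generated and $\length(M/JM)=\length(R/J^{[p]})$ for every $\m$-primary ideal $J$.

Let $P\neq\m$ be a prime with residue field $\kappa$. Then $\kappa$ is finite over the fraction field of a power series ring over $K$ in $\dim R/P$ variables, so $[\kappa:\kappa^p]=p^{\dim R/P}$. Since $R_P$ is regular, $M_P$ is free, and its rank is
\[
\dim_\kappa M_P/PM_P=[\kappa:\kappa^p]\,\length(R_P/P^{[p]}R_P)=p^{\dim R/P+\hght P}\leq p^d.
\]
Thus Theorem~\ref{thm.length} provides $C\geq 0$ such that, for all $\m$-primary $J$,
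\begin{equation}\label{eq.frob}
\length(R/J^{[p]})-p^d\length(R/J)\leq C\length(R/J)^{1-1/d}.
\end{equation}

Given $I$, put $b_s=\length(R/I^{[p^s]})^{1/d}/p^s$, so that $b_0=\length(R/I)^{1/d}$ and $b_s\to\ehk(I)^{1/d}$. For $J=I^{[p^s]}$, inequality \eqref{eq.frob} reads
\[
b_{s+1}^d-b_s^d\leq Cp^{-s-d}\,b_s^{d-1}.
\]
The left side is $b_{s+1}-b_s$ times a number that is at least $b_s^{d-1}$. Hence $b_{s+1}-b_s\leq Cp^{-s-d}$, and summing over $s\geq0$ gives $\ehk(I)^{1/d}-\length(R/I)^{1/d}\leq C$.

If $R$ is equidimensional, then $\dim R/P+\hght P=d$ for all $P$, because complete local rings are catenary. By Corollary~\ref{cor.free}, we may then choose $C$ so that \eqref{eq.frob} holds with an absolute value on the left. The same computation gives $|b_{s+1}-b_s|\leq Cp^{-s-d}$, and we sum again.
\end{proof}

The first part of Theorem~A is now immediate.

\begin{corollary}\label{cor.isolated}
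If $R$ has characteristic $p>0$, $K$ is perfect, and $\widehat R$ is an isolated singularity, then $c_\infty(R)=1$.
\end{corollary}

\begin{proof}
We know that $c_\infty(R)\geq1$, and Theorem~B gives
\[
\frac{\eh(I)}{d!\length(R/I)}\leq\frac{\ehk(I)}{\length(R/I)}\leq\left(1+\frac{C}{\length(R/I)^{1/d}}\right)^{d}.\qedhere
\]
\end{proof}

\begin{remark}
Theorem~B and Corollary~\ref{cor.isolated} remain true when $[K:K^p]$ is merely finite. In that case $\length(M/JM)$ and the ranks of the modules $M_P$ are all multiplied by $[K:K^p]$, and this factor cancels in \eqref{eq.frob}.
\end{remark}

In the equidimensional case, Theorem~B amounts to the estimate
\[
\ehk(I)=\length(R/I)+O\bigl(\length(R/I)^{1-1/d}\bigr).
\]
The exponent cannot be lowered.

\begin{example}\label{ex.sharp}
Let $d\geq2$, let $K$ be perfect of characteristic $p>0$, and let
\[
R=K[[x_1,\dots,x_d,y_1,\dots,y_d]]/(x_iy_j\mid 1\leq i,j\leq d).
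\]
This ring has two regular components of dimension $d$, which meet only at the closed point. Let $I_n$ be generated by the elements $x^\alpha+y^\alpha$ with $|\alpha|=n$. On each component $I_n$ becomes the $n$th power of the maximal ideal, so $\ehk(I_n)=2\binom{n+d-1}{d}$. On the other hand, $I_n$ contains $\m^{n+1}$, and its generators span half of $\m^n/\m^{n+1}$. Therefore
\[
\length(R/I_n)-\ehk(I_n)=\binom{n+d-1}{d-1}-1.
\]
This difference has order $n^{d-1}$, while the colength has order $n^d$.
\end{example}

\section{Proof of Theorem A}\label{sec.A}

It remains to prove part (2), so the characteristic is now arbitrary. Put
\[
\lambda(R)=\max\{\length(R_P)\mid P\text{ prime},\ \dim R/P=d\}.
\]
Summing over the same primes, we have $\eh(R)=\sum\length(R_P)\eh(R/P)$ and $\eh(\red R)=\sum\eh(R/P)$. Hence
\begin{equation}\label{eq.lambda}
\eh(\red R)>1\quad\Longleftrightarrow\quad\lambda(R)<\eh(R).
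\end{equation}
We start in dimension one, where we use the normalization as in \cite[Proposition 4.10]{HMQS}.

\begin{lemma}\label{lem.curve}
Let $R$ be excellent of dimension one.
\begin{enumerate}
\item For $\m$-primary ideals $I$ and $J$, we have $\eh(IJ)=\eh(I)+\eh(J)$.
\item If $\lambda(R)<\eh(R)$, there is $\varepsilon>0$ such that all $\m$-primary $I$ satisfy
\[
\eh(I)-\tfrac14\leq(\eh(R)-\varepsilon)\length(R/I).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P_1,\dots,P_k$ be the minimal primes and let $V_i$ be the normalization of $R/P_i$. It is module-finite of rank one over $R/P_i$, and it is a principal ideal domain because it is a semilocal Dedekind domain. So $\length_R(V_i/IJV_i)=\length_R(V_i/IV_i)+\length_R(V_i/JV_i)$, and in particular $\eh(I,V_i)=\length_R(V_i/IV_i)$. By the associativity formula,
\[
\eh(I)=\length(M/IM),\qquad\text{where } M=\bigoplus_i V_i^{\oplus\length(R_{P_i})}.
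\]
Part (a) follows. Taking $I=\m$ shows that $\mu(M)=\eh(R)$. Under the hypothesis of (b), we also have $\mu(M_{P_i})=\length(R_{P_i})\leq\eh(R)-1$, so Theorem~\ref{thm.length} applies with $r=\eh(R)-1$. Thus, for some $C\geq1$ and all $I$,
\[
\eh(I)\leq\eh(R)\length(R/I)\quad\text{and}\quad\eh(I)\leq(\eh(R)-1)\length(R/I)+C.
\]
Average these with weights $1-\varepsilon$ and $\varepsilon$, where $\varepsilon=1/(4C)$.
\end{proof}

Parts (a) and (b) of the next lemma are known; see \cite[proof of Lemma 3.6]{Mumford} and \cite[Lemma 2.6]{HSV}. Part (c), which absorbs the error $1/4$ above, is a weak local form of Mumford's estimate for curves \cite[Section 4]{Mumford}. We prove all three.

\begin{lemma}\label{lem.slice}
Let $R$ be excellent with $d\geq2$, and let $z\in\m$ be such that $S=R/zR$ has dimension $d-1$. For an $\m$-primary ideal $I$, put $I_j=(I:z^j)S$ for $j\geq0$, and let $t$ be least with $z^t\in I$. Then
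\begin{enumerate}
\item $\length(R/I)=\sum_{j<t}\length(S/I_j)$;
\item $\eh(I)\leq d\sum_{j<t}\eh(I_j)$;
\item $\eh(I)\leq2\sum_{j<t}\bigl(\eh(I_j)-\frac14\bigr)$ if $d=2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) holds because $(I,z^j)/(I,z^{j+1})\cong S/I_j$. The ideals $I_j$ increase with $j$, and they are the unit ideal exactly for $j\geq t$. We give the unit ideal multiplicity zero. Note also that $I_iJ_j\subseteq(IJ)_{i+j}$ for any $\m$-primary ideal $J$.

In particular, $(I^n)_k\supseteq(I_j)^n$ for $nj\leq k<n(j+1)$. So (a), applied to $I^n$, gives
\[
\length(R/I^n)\leq n\sum_{j<t}\length\bigl(S/(I_j)^n\bigr).
\]
Multiplying by $d!/n^d$ and letting $n\to\infty$ proves (b).

For (c), divide $\{0,\dots,t-1\}$ into the maximal intervals $a\leq j<b$ on which $\eh(I_j)$ is constant. Multiplicities are integers, so $\eh(I_b)\leq\eh(I_a)-1$ for each such interval. The ideal $(I^2)_k$ contains $(I_a)^2$ for $2a\leq k<a+b$, and it contains $I_aI_b$ for $a+b\leq k<2b$. By Lemma~\ref{lem.curve}(a),
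\[
\sum_{k=2a}^{2b-1}\eh\bigl((I^2)_k\bigr)\leq(b-a)\bigl(3\eh(I_a)+\eh(I_b)\bigr)\leq\sum_{j=a}^{b-1}\bigl(4\eh(I_j)-1\bigr).
\]
Summing over the intervals and applying (b) to $I^2$, we obtain
\[
4\eh(I)=\eh(I^2)\leq2\sum_{j<t}\bigl(4\eh(I_j)-1\bigr).\qedhere
\]
\end{proof}

We take for $z$ a generic linear form. The argument for $\lambda$ below follows \cite[Lemma 10]{MS}, where it is credited to Ulrich.

\begin{lemma}\label{lem.generic}
Let $d\geq2$ and $\m=(x_1,\dots,x_n)$. Put $R'=R[T_1,\dots,T_n]_{\m R[T]}$, $z=\sum x_iT_i$, and $S=R'/zR'$. Then $\dim S=d-1$, $\eh(S)=\eh(R)$, and $\lambda(S)\leq\lambda(R)$.
\end{lemma}

\begin{proof}
The associated graded ring of $R'$ is $\gr_\m(R)\otimes_KK(T_1,\dots,T_n)$, and its associated primes are extended from $\gr_\m(R)$. An extended prime that contains the initial form of $z$ contains the degree one class of every $x_i$, so it is the irrelevant ideal. Thus $z$ is superficial, which gives the first two assertions.

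Let $Q$ be a prime of $R'$ with $z\in Q$ and $\dim R'/Q=d-1$, and let $P=Q\cap R$. Since $d\geq2$, some $x_i$ is not in $P$. Solving $z=0$ for $T_i$ exhibits $S_Q$ as a localization of the polynomial ring $R[T_j\mid j\neq i]$ at a prime. That prime is minimal because $S_Q$ is Artinian. Hence it is extended from $P$, and $\length(S_Q)=\length(R_P)$. Finally, $z\in Q\setminus PR'$, so $\dim R/P=\dim R'/PR'>d-1$. Therefore $\length(S_Q)\leq\lambda(R)$.
\end{proof}

These lemmas give the uniform inequality of \cite[Corollary 5.9]{HMQS} and \cite[Theorem 3]{MS}.

\begin{theorem}[Uniform Lech's inequality]\label{thm.uniform}
Let $R$ be excellent with $d\geq2$ and $\lambda(R)<\eh(R)$. There is $\varepsilon>0$ such that all $\m$-primary ideals $I$ satisfy
\[
\eh(I)\leq d!(\eh(R)-\varepsilon)\length(R/I).
\]
\end{theorem}

\begin{proof}
Take $R'$, $z$, and $S$ from Lemma~\ref{lem.generic}. Then $S$ is excellent of dimension $d-1$, and $\lambda(S)<\eh(S)=\eh(R)$. We apply Lemma~\ref{lem.slice} to $IR'$, which has the same colength and multiplicity as $I$.

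If $d=2$, let $\varepsilon$ be given by Lemma~\ref{lem.curve}(b) for $S$. Then
\[
\eh(I)\leq2\sum_{j<t}\bigl(\eh(I_j)-\tfrac14\bigr)\leq2(\eh(R)-\varepsilon)\sum_{j<t}\length(S/I_j).
\]
If $d>2$, let $\varepsilon$ be given by induction on $d$ for $S$. Then
\[
\eh(I)\leq d\sum_{j<t}\eh(I_j)\leq d!(\eh(R)-\varepsilon)\sum_{j<t}\length(S/I_j).
\]
In both cases the last sum is $\length(R/I)$.
\end{proof}

\begin{corollary}\label{cor.strict}
For every Noetherian local ring $R$ of dimension $d\geq1$, we have $c_\infty(R)<\eh(R)$ if and only if $\eh(\red{\widehat R})>1$.
\end{corollary}

\begin{proof}
We may assume that $R$ is complete, hence excellent. Suppose that $\eh(\red R)>1$. Then $\lambda(R)<\eh(R)$ by \eqref{eq.lambda}. So $c_\infty(R)\leq\eh(R)-\varepsilon$ for some $\varepsilon>0$, by Lemma~\ref{lem.curve}(b) if $d=1$ and by Theorem~\ref{thm.uniform} if $d\geq2$.

Suppose instead that $\eh(\red R)=1$. As in \cite[Proposition 5.3]{HMQS}, consider $I=\m^n+\sqrt0$. Its multiplicity is $n^d\eh(R)$ by the associativity formula, and its colength $\length(\red R/\m^n\red R)$ is asymptotic to $n^d/d!$. Hence $c_\infty(R)\geq\eh(R)$.
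\end{proof}

\begin{thebibliography}{KMQSY}

\bibitem[BER]{BER}
M.~Boraty\'nski, D.~Eisenbud, and D.~Rees, \emph{On the number of generators of ideals in local Cohen--Macaulay rings}, J. Algebra \textbf{57} (1979), 77--81.

\bibitem[CL]{CL}
H.-G.~Chen and F.~Liu, \emph{Asymptotic Lech bounds and Bertini flags}, preprint (2026), arXiv:2610.17784.

\bibitem[Ha]{Hanes}
D.~Hanes, \emph{Notes on the Hilbert--Kunz function}, J. Algebra \textbf{265} (2003), 619--630.

\bibitem[HMQS]{HMQS}
C.~Huneke, L.~Ma, P.~H.~Quy, and I.~Smirnov, \emph{Asymptotic Lech's inequality}, Adv. Math. \textbf{372} (2020), 107296; arXiv:1907.08344.

\bibitem[HSV]{HSV}
C.~Huneke, I.~Smirnov, and J.~Validashti, \emph{A generalization of an inequality of Lech relating multiplicity and colength}, Comm. Algebra \textbf{47} (2019); arXiv:1711.06951.

\bibitem[HS]{HS}
C.~Huneke and I.~Swanson, \emph{Integral closure of ideals, rings, and modules}, London Math. Soc. Lecture Note Ser. 336, Cambridge University Press, 2006.

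\bibitem[KMQSY]{KMQSY}
P.~Klein, L.~Ma, P.~H.~Quy, I.~Smirnov, and Y.~Yao, \emph{Lech's inequality, the St\"uckrad--Vogel conjecture, and uniform behavior of Koszul homology}, Adv. Math. \textbf{347} (2019), 442--472.

\bibitem[Ku]{Kunz}
E.~Kunz, \emph{Characterizations of regular local rings of characteristic $p$}, Amer. J. Math. \textbf{91} (1969), 772--784.

\bibitem[Le]{Lech}
C.~Lech, \emph{Note on multiplicities of ideals}, Ark. Mat. \textbf{4} (1960), 63--86.

\bibitem[MS]{MS}
L.~Ma and I.~Smirnov, \emph{Uniform Lech's inequality}, Proc. Amer. Math. Soc. \textbf{151} (2023); arXiv:2203.06739.

\bibitem[Mat]{Matsumura}
H.~Matsumura, \emph{Commutative algebra}, second edition, Benjamin/Cummings, 1980.

\bibitem[Mo]{Monsky}
P.~Monsky, \emph{The Hilbert--Kunz function}, Math. Ann. \textbf{263} (1983), 43--49.

\bibitem[Mu]{Mumford}
D.~Mumford, \emph{Stability of projective varieties}, Enseign. Math. (2) \textbf{23} (1977), 39--110.

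\end{thebibliography}

\end{document}
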